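\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Generalized Stern-Gerlach Effect for Freely Rotating Chiral Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Stern-Gerlach magnet, the spin of an atom decides the direction of its deflection. We show that a single loop of three light fields can make the handedness of a three-level molecule play this role, without orientation or rotational cooling. For molecules with a twofold axis, two circularly polarized waves and one linearly polarized wave exert on the dark state a force whose sign is independent of the orientation. We prove that in the adiabatic, constant-gradient limit the enantiomers then separate with probability one from every rotational and translational state. For molecules without symmetry, short pulses with the same polarizations give the enantiomers in a thin cloud opposite quantized momenta, with arbitrarily small error, whenever the transition dipoles are not coplanar. With orthogonal dipoles and three orthogonal linear polarizations, the optimal short-pulse error is instead exactly $4/\pi-7/6$.
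\end{abstract}

\maketitle

\emph{Introduction.} In the experiment of Stern and Gerlach \cite{SG}, a two-valued internal property of an atom selects one of two paths. Molecular handedness is also two-valued, and Li, Bruder, and Sun \cite{LBS} showed that optically induced gauge potentials can tie it to the center-of-mass motion. They used a cyclic three-level system, in which the product of the three couplings has opposite signs for the two enantiomers \cite{Kral}. Their numerical result concerns oriented molecules with negligible initial velocity. The separation is partial, since one of four combinations of chirality and pseudo-spin is split off from the other three. A resonant version was given in Ref.~\cite{LiShapiro}.

The main obstacle to such schemes is rotation. The couplings depend on the orientation, and this reduces the selectivity \cite{Jacob,Lehmann}. It can be restored within a few selected rotational levels \cite{Ye,Liu,Leibscher,Zou}. One can also control the rotation with strong auxiliary fields before or during the deflection \cite{Yachmenev,Cameron}.

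In this paper we show that the original three transitions suffice for complete separation in an arbitrary rotational state. We first give an explicit stationary scheme for molecules of $C_2$ symmetry, a class that contains the D$_2$S$_2$ example of Ref.~\cite{LBS}, H$_2$O$_2$, and the helicenes. We then drop the symmetry and find the smallest sorting error that short pulses of given polarizations can reach. For the polarizations of the stationary scheme, this error is zero.

\emph{Model.} We consider a molecule of mass $m$, position $\mathbf r$, and orientation $\mathcal R\in SO(3)$. It has three nondegenerate vibronic levels $|j\rangle$ and starts in $|1\rangle$. Each transition is driven by one resonant field. In the rotating-wave approximation, with $\hbar=1$,
\begin{equation}
H=\frac{\mathbf p^2}{2m}+H_{\rm rot}+\sum_{j<l}\big(\Omega_{jl}\,w_{jl}|j\rangle\langle l|+\text{H.c.}\big).
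\label{H}
\end{equation}
Here $H_{\rm rot}=\sum_\nu B_\nu J_\nu^2$ describes a rigid top with arbitrary $B_\nu>0$. All its rotational levels are kept. The Rabi frequencies $\Omega_{jl}(\mathbf r,t)$ contain the magnitudes of the transition dipoles. The dipole directions are real unit vectors $\mathbf d_{jl}$ fixed in the molecule, which we assume to be non-coplanar.

We call the enantiomer with $\mathbf d_{12}\cdot(\mathbf d_{13}\times\mathbf d_{23})>0$ left-handed ($\chi=1$), and $\mathbf d_{jl}$ will always refer to it. Its inverted image ($\chi=-1$) has the same $H_{\rm rot}$ and reversed dipoles. Two of the three signs can be absorbed into $|3\rangle$. For polarization vectors $\mathbf e_{jl}$ we therefore have
\begin{equation}
w_{12}=\chi\,\mathbf e_{12}\cdot\mathcal R\mathbf d_{12},\qquad
w_{j3}=\mathbf e_{j3}\cdot\mathcal R\mathbf d_{j3}.
\end{equation}
If any field is absent, $\chi$ can be absorbed as well, so three fields are necessary. The chirality enters through the loop product $W=w_{12}w_{23}w_{13}^*$.

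We choose
\begin{equation}
\mathbf e_{13}=\mathbf e_{23}=\hat{\mathbf x}+i\hat{\mathbf y},\qquad \mathbf e_{12}=\hat{\mathbf z}.
\label{pol}
\end{equation}
Let $\mathbf n=\mathcal R^{-1}\hat{\mathbf z}$. For real vectors $\mathbf a$ and $\mathbf b$, the imaginary part of $(a_x-ia_y)(b_x+ib_y)$ is $(\mathbf a\times\mathbf b)_z$. Hence
\begin{align}
|w_{j3}|^2&=1-(\mathbf n\cdot\mathbf d_{j3})^2,\quad |w_{12}|^2=(\mathbf n\cdot\mathbf d_{12})^2,\nonumber\\
\operatorname{Im}W&=\chi\,(\mathbf n\cdot\mathbf d_{12})\;\mathbf n\cdot(\mathbf d_{13}\times\mathbf d_{23}).
\label{inv}
\end{align}

Now let the molecule have a twofold axis. We take $|1\rangle$ and $|2\rangle$ from one symmetry species of $C_2$, and $|3\rangle$ from the other. The selection rules place $\mathbf d_{12}$ along the axis. They place $\mathbf d_{13}$ and $\mathbf d_{23}$ in the perpendicular plane, at some angle $0<\gamma<\pi$ to each other. Thus $\mathbf d_{13}\times\mathbf d_{23}=\sin\gamma\,\mathbf d_{12}$, and
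\begin{equation}
\operatorname{Im}W=\chi\sin\gamma\cos^2\theta,
\label{square}
\end{equation}
where $\theta$ is the angle between the molecular axis and $\hat{\mathbf z}$. No rotation of the molecule can reverse the sign of this expression.

\emph{Induced gauge potentials.} To turn Eq.~(\ref{square}) into a force, we send the two circular waves along $\hat{\mathbf z}$ and let the third field form a standing wave along $\hat{\mathbf x}$:
\begin{equation}
\Omega_{j3}=\Omega e^{-ik_{j3}z},\qquad \Omega_{12}=-i\,\frac{G}{k}\sin kx,
\end{equation}
with $k=k_{13}-k_{23}$ and $G>0$. We extract factors $e^{ikz}$ and $e^{ik_{13}z}$ from the amplitudes of levels 2 and 3. This shifts $p_z$ by $k$ and $k_{13}$ in these levels and multiplies $\Omega_{12}$ by $e^{ikz}$. The Hamiltonian becomes $H=H'+\Omega\Lambda$, where $H'$ does not depend on $\Omega$ and
\begin{equation}
\Lambda=\big(w_{13}|1\rangle+w_{23}|2\rangle\big)\langle3|+\text{H.c.}
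\end{equation}

The eigenvalues of $\Lambda$ are $0$ and $\pm\sqrt{\mathcal N}$, with $\mathcal N=|w_{13}|^2+|w_{23}|^2$. The zero eigenvalue belongs to the dark state
\begin{equation}
|D\rangle=\big(w_{23}^*|1\rangle-w_{13}^*|2\rangle\big)/\sqrt{\mathcal N}.
\end{equation}
Each coupling vanishes at some orientations, but they never vanish together. The maximum of $(\mathbf n\cdot\mathbf d_{13})^2+(\mathbf n\cdot\mathbf d_{23})^2$ is $1+|\cos\gamma|$, so
\begin{equation}
0<1-|\cos\gamma|\le\mathcal N\le2.
\label{gap}
\end{equation}
The dark state is therefore smooth and protected by a gap on all of $SO(3)$.

We assume that the molecules stay in the region $k|x|,k|z|\ll1$. There $\Omega_{12}e^{ikz}\simeq-iGx$, which corresponds to the constant gradient of a Stern-Gerlach magnet. The expectation value of this coupling in $|D\rangle$ is $-2Gx\operatorname{Im}W/\mathcal N$. A state $\phi(\mathbf r,\mathcal R)|D\rangle$ is then governed by
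\begin{align}
H_D&=\frac{\mathbf p^2}{2m}+K-\chi xF(\mathcal R),\label{HD}\\
K&=\sum_\nu B_\nu(J_\nu-A_\nu)^2+V.\nonumber
\end{align}
The induced vector potential $A_\nu=-\langle D|J_\nu D\rangle$ and scalar potential $V=\sum_\nu B_\nu(\langle J_\nu D|J_\nu D\rangle-A_\nu^2)\ge0$ have the usual dark-state form \cite{Dum}. They act only on the orientation and are the same for both enantiomers. The entire force on the center of mass is $\chi F\hat{\mathbf x}$, with
\begin{equation}
F=\frac{2G\sin\gamma\cos^2\theta}{\mathcal N},\qquad F_0\cos^2\theta\le F\le G,
\label{F}
\end{equation}
and $F_0=G\sin\gamma$. The upper bound follows from $|W|\le\mathcal N/2$. This force is of first order in the weak field and has no achiral background.

The reduction to Eq.~(\ref{HD}) becomes exact as $\Omega\to\infty$ and $k\to0$ at fixed $G$. To see this, let $H_0'$ be $H'$ at $k=0$, and let $\phi$ be smooth with compact support. Define
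\begin{equation}
\xi=\Lambda^{-1}\big(1-|D\rangle\langle D|\big)H_0'\,\phi|D\rangle.
\end{equation}
By Eq.~(\ref{gap}), $\xi$ is also smooth with compact support. The vector $\Psi=\phi|D\rangle-\xi/\Omega$ tends to $\phi|D\rangle$, and
\begin{equation}
H\Psi=(H_D\phi)|D\rangle+(H'-H_0')\phi|D\rangle-H'\xi/\Omega
\end{equation}
tends to $(H_D\phi)|D\rangle$. Such functions $\phi$ form a core of $H_D$ \cite{core}. By the Trotter-Kurtz theorem \cite{Kurtz}, convergence of $\Psi$ and $H\Psi$ on a core implies convergence of the evolutions. Thus $e^{-iHt}\phi|D\rangle\to(e^{-iH_Dt}\phi)|D\rangle$ in norm for every normalizable $\phi$, uniformly on bounded time intervals.

The whole sample can be loaded into the dark state by adiabatic passage \cite{STIRAP}. We switch on $\Omega_{23}$ and then raise $\Omega_{13}$ smoothly from zero, within a time $\tau$. For $\Omega\to\infty$ at fixed $\Omega\tau$, the term $H'$ drops out, because Duhamel's formula bounds its effect on smooth, compactly supported states by $O(\tau)$. This leaves a $3\times3$ problem at each orientation. Except on the null set $w_{23}=0$, the state $|1\rangle$ is the initial dark state and the gap stays open. For large $\Omega\tau$ the adiabatic theorem gives $|1\rangle\to e^{i\alpha}|D\rangle$, with $e^{i\alpha}=w_{23}/|w_{23}|$. By dominated convergence, the loading error tends to zero for every initial wave function. No second pseudo-spin component is populated.

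\emph{Generalized Stern-Gerlach effect.} We now study the quantum motion under $H_D$. The force does not commute with $K$, and it exerts a torque that could push the molecules toward $\theta=\pi/2$, where $F$ vanishes. We have to show that this cannot stop the separation.

The motion along $y$ and $z$ is free and will be omitted. We write $p=p_x$ and take $\chi=1$, since the other case follows from $x\to-x$. Because $e^{isp}H_De^{-isp}=H_D-sF$, we have
\begin{equation}
\frac{d}{dt}\langle f(p)\rangle=\langle f'(p)F\rangle
\label{flow}
\end{equation}
for smooth bounded $f$ with bounded derivative. The right-hand side is nonnegative for every increasing $f$. Probability therefore flows only toward larger $p$.

We first use the positive-commutator argument of Putnam and Kato \cite{RS}. Let $\phi_t=e^{-iH_Dt}\phi$ be normalized. With $f=\arctan$, Eq.~(\ref{flow}) gives
\begin{equation}
\int_0^\infty\|M\phi_t\|^2dt\le\pi,\qquad M=\Big(\frac{F}{1+p^2}\Big)^{1/2}.
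\end{equation}
For any $\psi$, the function $\langle M\psi|\phi_t\rangle$ is thus square integrable in $t$. It is also uniformly continuous, so it tends to zero. Since $F>0$ almost everywhere, $M$ has dense range. Hence $\phi_t\to0$ weakly.

Next we exclude escape to $x=-\infty$ or to high rotational levels. Fix $x_0>0$, and let $0\le h(x)\le1$ be smooth, with $h=1$ for $x\le x_0$ and $h=0$ for $x\ge x_0+1$. For $\phi$ in the domain of $H_D$, integration by parts gives
\begin{equation}
\langle h\phi_t|H_D|h\phi_t\rangle=\operatorname{Re}\langle h^2\phi_t|H_D\phi_t\rangle+\frac{\|h'\phi_t\|^2}{2m}.
\end{equation}
The norm $\|H_D\phi_t\|$ is conserved, and $xF\le(x_0+1)G$ on the support of $h$. With $x_-=\max(-x,0)$, it follows that
\begin{equation}
\Big\langle h\phi_t\Big|\frac{p^2}{2m}+K+x_-F\Big|h\phi_t\Big\rangle\le C
\label{energy}
\end{equation}
for a constant $C$ independent of $t$.

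Let $E(s)$ be the lowest eigenvalue of $K+sF$ on $SO(3)$. It diverges as $s\to\infty$. Otherwise the normalized ground states would have bounded $\langle K\rangle$ and $\langle F\rangle\to0$. By Rellich's compactness theorem, a subsequence would converge to a unit vector annihilated by $F$, which is impossible.

By Eq.~(\ref{energy}), the weight of $h\phi_t$ in $x<-s$ is at most $C/E(s)$ at all times. On the remaining compact region its kinetic energy is bounded. Rellich's theorem then shows that the family $\{h\phi_t\}$ is precompact. As it tends to zero weakly, it tends to zero in norm. This conclusion extends to all $\phi$ by density and to mixed states by dominated convergence. Restoring $\chi$, we obtain
\begin{equation}
\lim_{t\to\infty}\operatorname{Prob}(\chi x>x_0)=1
\label{main}
\end{equation}
\emph{for every $x_0$ and every initial state of rotation and translation.}

This is our first main result. For the full Hamiltonian (\ref{H}) it has the following meaning. Given an initial state in level $|1\rangle$, a distance $x_0$, and $\epsilon>0$, we choose $t$ from Eq.~(\ref{main}), then $\Omega\tau$ large, and finally $\Omega$ large and $k$ small. Each enantiomer then lies beyond $x_0$ on its own side with probability above $1-\epsilon$.

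Equation (\ref{flow}) also gives a bound at finite times. The fraction $\varepsilon(t)$ of left-handed molecules with $p<0$ never increases. Letting $f$ approach $-p_-=\min(p,0)$, we find
\begin{equation}
\int_0^t\langle\Theta(-p)F\rangle_s\,ds\le\langle p_-\rangle_0,
\end{equation}
where $\Theta$ is the step function. Suppose that the distribution of $|\cos\theta|$ stays within total variation distance $\eta$ of the uniform one. An event of probability $\varepsilon>\eta$ then contributes at least $\int_0^{\varepsilon-\eta}u^2du$ to $\langle\cos^2\theta\rangle$. Since $p$ and $\theta$ commute, this applies to the event $p<0$, and
\begin{equation}
\varepsilon(t)\le\eta+\Big(\frac{3\langle p_-\rangle_0}{F_0t}\Big)^{1/3}.
\label{rate}
\end{equation}

For a hot rotor, $\eta$ is small. We show this in the Raman-Nath regime, where $p^2/2m$ is neglected during the interaction but any number of rotations may occur. At each $x$ the rotor starts in $\sigma_1=e^{i\alpha}\sigma e^{-i\alpha}$, with $\sigma\propto e^{-\beta H_{\rm rot}}$, whose orientations are uniform. It evolves under $H_2=K-xF$. The Gibbs state $\sigma_2$ of $H_2$ is stationary, so $\eta$ is at most the average over $x$ of $\|\sigma_1-\sigma_2\|_1$.

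Replacing $\alpha$ by a smooth $\tilde\alpha$ changes $\sigma_1$ in trace norm by at most $2\|e^{i\alpha}-e^{i\tilde\alpha}\|_{L^2}$. This can be made arbitrarily small, independently of $\beta$. The new state $\tilde\sigma_1$ is the Gibbs state of $H_1=e^{i\tilde\alpha}H_{\rm rot}e^{-i\tilde\alpha}$. Adding Pinsker's inequalities for the two relative entropies gives
\begin{equation}
\|\tilde\sigma_1-\sigma_2\|_1^2\le\beta\operatorname{Tr}[(\tilde\sigma_1-\sigma_2)(H_2-H_1)].
\end{equation}
The right-hand side is $O(\beta^{1/2})$, because $H_2-H_1$ is of first order in $\mathbf J$ and $\langle\mathbf J^2\rangle=O(1/\beta)$ in both states by Weyl's law. Hence $\eta\to0$ as $\beta\to0$, uniformly in $t$. The impulse $F_0t$ needed for a given purity thus stays bounded as the rotational temperature grows.

Fixed detunings, uniform Stark shifts, and level-dependent rotational constants change only $K$. It remains elliptic and bounded below, so Eq.~(\ref{main}) still holds. An error $|\delta|<\pi/2$ in the phase of $\Omega_{12}$, such as the neglected $kz$, does spoil exact positivity. It replaces $\operatorname{Im}W$ by $\operatorname{Im}(e^{i\delta}W)$. Using $|W|\le|\cos\theta|\,\mathcal N/2$, we get
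\begin{align}
F/G&\ge\cos\delta\sin\gamma\cos^2\theta-|\sin\delta\cos\theta|\nonumber\\
&\ge-\frac{\sin^2\delta}{4\cos\delta\sin\gamma}.
\end{align}
A force in the wrong direction thus appears only at second order in $\delta$.

\emph{Molecules without symmetry.} For general dipoles, $\operatorname{Im}W$ in Eq.~(\ref{inv}) takes both signs. We now use three traveling waves with shaped complex envelopes, $\Omega_{jl}=u_{jl}(t)e^{-i\mathbf k_{jl}\cdot\mathbf r}$. For the moment the polarizations are fixed but arbitrary. We require $\mathbf q=\mathbf k_{13}-\mathbf k_{23}-\mathbf k_{12}\ne0$. For Eq.~(\ref{pol}) one can take $\mathbf q=k(\hat{\mathbf z}-\hat{\mathbf x})$.

Put $v_{jl}=w_{jl}e^{-i\mathbf k_{jl}\cdot\mathbf r}$ and
\begin{equation}
I=\big(|w_{12}|^2,\,|w_{13}|^2,\,|w_{23}|^2,\,We^{i\mathbf q\cdot\mathbf r}\big).
\end{equation}
Let $\mu_\chi$ be the distribution of $I$ at $\mathbf r=0$ for uniformly distributed orientations. By short pulses we mean the limit $\tau\to0$ of envelopes $u_{jl}(t/\tau)/\tau$. As in the loading step, the propagator then converges on every state to a $3\times3$ matrix $U(v)$ acting at each position and orientation.

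Consider a racemic sample with uniformly distributed orientations that are uncorrelated with the center of mass. Two triples $w$ and $w'$ with the same $I$ are related by $w'_{jl}=g_jw_{jl}g_l^*$, where the phase factors $g_j$ do not depend on $\mathbf r$. Hence $U(v')=gU(v)g^\dagger$ with $g$ diagonal. Starting from $|1\rangle$, both triples produce the same center-of-mass state. No measurement of the motion can therefore identify $\chi$ better than knowledge of $I$ itself. If no molecules are discarded, the wrongly sorted fraction is at least
\begin{equation}
\varepsilon_{\min}=\frac12\int\min(d\mu_+,d\mu_-).
\label{opt}
\end{equation}

To show that this bound is sharp, we use the polynomial method of ensemble control \cite{ensemble}. Let $\mathfrak g$ be the set of continuous anti-Hermitian matrix functions $X(v)$ such that, for all real $s$, $e^{sX}$ is a uniform limit of short-pulse propagators. By the Trotter formulas for sums and commutators, $\mathfrak g$ is a real Lie algebra, and it is closed under uniform limits. It contains $X_{jl}(\lambda)=\lambda v_{jl}|j\rangle\langle l|-\text{H.c.}$ for all complex $\lambda$. With $Z_{jl}=i(|j\rangle\langle j|-|l\rangle\langle l|)$ and $Y(\lambda)=\lambda v_{13}v_{23}^*|1\rangle\langle2|-\text{H.c.}$, we have
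\begin{align}
[X_{23}(1),X_{13}(\lambda)]&=Y(\lambda),\nonumber\\
[X_{jl}(1),X_{jl}(i)]&=2|w_{jl}|^2Z_{jl},\\
[Y(1),X_{12}(\lambda)]&=2\operatorname{Im}(\lambda We^{i\mathbf q\cdot\mathbf r})Z_{12}.\nonumber
\end{align}
Commuting $Z_{12}$, $Z_{13}$, or $Z_{23}$ with $X_{12}(\lambda)$ or $Y(\lambda)$ multiplies $\lambda$ by $2i$, $i$, or $-i$. Repeated commutators thus multiply these two generators by any monomial in the real components of $I$. By the Weierstrass theorem, $\mathfrak g$ contains $f(I)X_{12}(1)$ and $f(I)Y(1)$ for every real continuous $f$.

Each $w_{jl}$ is a nonzero analytic function of $\mathcal R$, so $W\ne0$ almost everywhere. Given $\epsilon>0$, the Hahn decomposition of $\mu_+-\mu_-$ and inner regularity provide disjoint compact sets $\mathcal K_\pm$, on which $W\ne0$, with
\begin{equation}
\tfrac12\big[\mu_+(\mathcal K_+)+\mu_-(\mathcal K_-)\big]>1-\varepsilon_{\min}-\epsilon.
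\end{equation}
Choose disjoint compact neighborhoods of these sets that also avoid $W=0$. There is a $\delta_0>0$ such that values of $I$ in $\mathcal K_\pm$ at $\mathbf r=0$ stay in these neighborhoods throughout the slab $|\mathbf q\cdot\mathbf r|<\delta_0$. We take the cloud to lie in this slab.

Let $S=e^{fX_{12}(1)}$, with $f=0$ on the neighborhood of $\mathcal K_+$ and $f=\pi/(2|w_{12}|)$ on that of $\mathcal K_-$. This operation exchanges levels 1 and 2 on the second neighborhood and does nothing on the first. On both neighborhoods we can also realize
\begin{equation}
Q=\exp\Big[\frac{\pi X_{12}(1)}{2|w_{12}|}\Big]\exp\Big[\frac{\pi Y(1)}{2|w_{13}w_{23}|}\Big].
\end{equation}
It multiplies $|1\rangle$ by $-e^{i(\Phi+\mathbf q\cdot\mathbf r)}$, where $\Phi=\arg W$, and $|2\rangle$ by the conjugate factor. For every integer $N$, therefore,
\begin{equation}
S^{-1}Q^NS|1\rangle=(-1)^Ne^{\pm iN(\Phi+\mathbf q\cdot\mathbf r)}|1\rangle
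\label{kick}
\end{equation}
for the molecules in $\mathcal K_\pm$. They return to level 1 with momentum shifted by exactly $\pm N\mathbf q$. Since $\delta_0$ does not depend on $N$, this shift can be made much larger than the momentum spread of the cloud. Thus $\varepsilon_{\min}$ is the infimum of the sorting error over short pulses and initial clouds.

We now evaluate it for the polarizations (\ref{pol}). Let $\mathsf D$ be the matrix with rows $\mathbf d_{13},\mathbf d_{23},\mathbf d_{12}$. Put $\zeta=\mathsf D\mathbf n$ and $\Gamma=(\mathsf D\mathsf D^T)^{-1}$. Then $\mathbf n=\mathsf D^T\Gamma\zeta$, and Eq.~(\ref{inv}) gives
\begin{equation}
\zeta^T\Gamma\zeta=1,\qquad \operatorname{Im}W=\chi\,(\det\mathsf D)\,\zeta_3(\Gamma\zeta)_3.
\end{equation}
Suppose that a left-handed molecule at $\zeta$ and a right-handed one at $\zeta'$ have the same $I$. Equality of the moduli implies $\zeta'=\mathsf s\zeta$ for one of the eight diagonal sign matrices $\mathsf s$. Hence $\zeta^T(\Gamma-\mathsf s\Gamma\mathsf s)\zeta=0$. If $\mathsf s\Gamma\mathsf s\ne\Gamma$, this confines $\mathbf n$ to a null set. If $\mathsf s\Gamma\mathsf s=\Gamma$, then $\zeta'_3(\Gamma\zeta')_3=\zeta_3(\Gamma\zeta)_3$, and the two molecules have opposite $\operatorname{Im}W$. Equality then requires $\operatorname{Im}W=0$, which is again a null set. So $\mu_+$ and $\mu_-$ are mutually singular, and
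\begin{equation}
\varepsilon_{\min}=0\quad\text{whenever }\det\mathsf D\ne0.
\label{zero}
\end{equation}

This is our second main result: \emph{three beams of fixed polarization can give the two enantiomers the momenta $\chi N\mathbf q$ with arbitrarily small error, for any non-coplanar dipoles.} The excluded orientations have arbitrarily small Haar measure. Every normalizable rotational state has an orientation density, so the result holds for any such state, pure or mixed.

The choice of polarizations matters. Consider the standard three-wave-mixing geometry, with three orthogonal linear polarizations and three orthogonal dipoles. For one enantiomer the $w_{jl}$ are distributed as the diagonal entries $(a_1,a_2,a_3)$ of a random rotation matrix, and for the other as their negatives. The value of $I$ fixes these entries up to an even number of sign changes. Both distributions are invariant under such changes, so we may evaluate Eq.~(\ref{opt}) in terms of the $a_i$.

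The squared components $y_0,\dots,y_3$ of the corresponding unit quaternion are $(1\pm a_1\pm a_2\pm a_3)/4$, with an even number of minus signs. On the tetrahedron $y_i\ge0$, their density is proportional to $(y_0y_1y_2y_3)^{-1/2}$. Multiplying out gives
\begin{equation}
256\,y_0y_1y_2y_3=P(a_1^2,a_2^2,a_3^2)+8a_1a_2a_3
\end{equation}
with a polynomial $P$. The mirror distribution follows from $y_i\to\frac12-y_i$. The two supports thus overlap in the octahedron $\mathcal O$ where all $y_i\le\frac12$, that is, $\sum|a_i|\le1$. There the first density is the smaller one when $a_1a_2a_3>0$. Points of the tetrahedron with $a_1a_2a_3<0$ always lie in $\mathcal O$, because one of their $y_i$ equals $(1-\sum|a_i|)/4$. By the symmetry between the enantiomers,
\begin{equation}
\varepsilon_{\min}=\operatorname{Prob}(\mathcal O)-\operatorname{Prob}(a_1a_2a_3<0).
\end{equation}

The four events $y_i>\frac12$ are disjoint and equally likely. The event $y_0>\frac12$ means a rotation angle below $\pi/2$, which has probability $\int_0^{\pi/2}(1-\cos u)\,du/\pi=\frac12-\frac1\pi$. Hence $\operatorname{Prob}(\mathcal O)=4/\pi-1$. In Euler angles $(\varphi,\vartheta,\psi)$, the entry $a_3=\cos\vartheta$ is uniform on $[-1,1]$, and
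\begin{equation}
a_2\pm a_1=(1\pm a_3)\cos(\varphi\pm\psi).
\end{equation}
The angles $\varphi\pm\psi$ are independent and uniform modulo $2\pi$. The ratio $\rho$ of the moduli of their cosines, in either order, has distribution function $(4/\pi^2)\int_0^{\pi/2}\arcsin(\rho\cos u)\,du$ for $\rho<1$. Its density there is $4\operatorname{artanh}\rho/(\pi^2\rho)$. With the order set by the sign of $a_3$, the condition $a_1a_2a_3<0$ reads $|a_3|<(1-\rho)/(1+\rho)$. Its probability is
\begin{equation}
\frac4{\pi^2}\int_0^1\Big(\frac1\rho-\frac2{1+\rho}\Big)\operatorname{artanh}\rho\,d\rho=\frac16,
\end{equation}
since the two terms of the integral give $\pi^2/8$ and $-\pi^2/12$. For the linear geometry we conclude that
\begin{equation}
\varepsilon_{\min}=\frac4\pi-\frac76\simeq0.107.
\label{linear}
\end{equation}
No shaping of short pulses can remove this error.

\emph{Discussion.} The results above are limit statements within the model (\ref{H}), which omits other vibronic levels, decay, collisions, and tunneling between the enantiomers. In practice the stationary scheme needs
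\begin{equation}
\sqrt{2Bk_BT},\;G\ell\;\ll\;\Omega\;\ll\;ck\;\ll\;c/\ell,
\end{equation}
where $B$ is a typical rotational constant, $T$ the rotational temperature, and $\ell$ the extent of the cloud along $x$ and $z$ during the interaction. The middle condition lets each circular wave address its own transition, and it limits the temperatures accessible for a given molecule. The required $\Omega$ grows only as $T^{1/2}$, whereas an orienting potential has to exceed $k_BT$.

As an order-of-magnitude illustration, not tied to a particular species, take $m=300$~u, $B/2\pi=0.3$~GHz, $\gamma=\pi/2$, and $T=20$~K. The rotation frequency is about 16~GHz. One may choose $\Omega/2\pi=300$~GHz and $ck/2\pi=3$~THz, so that $1/k\simeq16$~$\mu$m. A standing-wave amplitude $G/k=2\pi\times1$~GHz gives a mean force of about $2\times10^{-20}$~N. In 5~$\mu$s the enantiomers gain about $\pm0.2$~m/s while moving less than 1~$\mu$m. These conditions are demanding. They require a few GW/cm$^2$ for 1~D dipoles, a level $|2\rangle$ that outlives the interaction, and a lifetime of $|3\rangle$ well above 15~ns, since its nonadiabatic population is of order $(16/300)^2$. For the pulsed scheme we have proved existence and optimality, but no bound on the length of the sequence.

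Combinations of circular and linear polarization have been used before to isolate loops between resolved rotational levels \cite{Ye} and to overcome their magnetic degeneracy \cite{Leibscher}. Dark states underlie the enantiomer-specific pumping of Ref.~\cite{Zou}. These schemes, like the spatial separation of Ref.~\cite{Liu}, act on the molecules in a few chosen levels. Closest in aim is the work of Cameron \textit{et al.} \cite{Cameron}, who find numerically a force of uniform sign in the low-lying states of molecules oriented by strong fields. Their force has the practical advantage of needing no resonance. In Eq.~(\ref{F}), by contrast, the sign is fixed by an operator inequality that holds on the entire rotational Hilbert space, and no orienting field is needed.

\emph{Conclusion.} We have extended the generalized Stern-Gerlach effect from partial separation of oriented molecules to complete separation of freely rotating ones, with the smallest possible number of driven transitions. For molecules with a twofold axis, stationary fields drive the enantiomers in opposite directions from any state of motion. For arbitrary non-coplanar dipoles, short pulses with the same polarizations produce two quantized deflections labeled by the handedness alone.

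\begin{thebibliography}{99}
\bibitem{core}Let $L=\mathbf p^2+x^2+K+1$. Then $\|H_D\phi\|\le C\|L\phi\|$ and $|\langle[H_D,L]\rangle|\le C\langle L\rangle$, since the commutator is at most quadratic in $x$, $p_x$, and $\mathbf J$, with bounded coefficients. Under these conditions Nelson's commutator theorem (Ref.~\cite{RS}, Theorem X.37) states that $H_D$ is essentially self-adjoint on any core of $L$.
\end{thebibliography}

\end{document}
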